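# Second-Best Compromise Without Transfers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two agents rank three alternatives in opposite orders. Each is privately informed about her value for the middle alternative, and there is no money. Börgers and Postl (2009) proved that efficient compromise is then impossible, and left open the problem of finding the best incentive-compatible rule. I characterize the second-best rules for every type distribution with a positive continuous density. For a class that includes all non-increasing and all symmetric log-concave densities, I solve the problem explicitly, up to one scalar equation. The lowest types have a veto. The others compromise when their virtual values sum to more than one, which happens more often than is efficient. For every distribution, the second best realizes at least half of the gains from compromise, and this constant is sharp.

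&nbsp;

Parties who disagree about the best course of action often share a second choice. Whether they should settle on it depends on the strength of their preferences, which is hard to elicit when no money can change hands. With two alternatives, the design of utilitarian decision rules is well understood (Rae, 1969; Schmitz and Tröger, 2012; Azrieli and Kim, 2014). With three, lotteries can be used to measure intensity, and exact solutions are scarce.

Börgers and Postl (2009) isolated the simplest version of the problem. One agent ranks the alternatives $A,B,C$ and the other ranks them $C,B,A$. Only the values of the compromise $B$ are private. They showed that no incentive-compatible rule is efficient, a counterpart to the impossibility theorem of Myerson and Satterthwaite (1983). Myerson and Satterthwaite also found the second-best mechanism, and that half of the theory has been missing for compromise. Börgers and Postl optimize over a parametric family of "cropped triangle" rules when types are uniform, and study the unrestricted problem numerically. To my knowledge, no rule has been proved second best for any continuous full-support distribution, including the uniform.

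The obstacle is the means of payment. One agent can pay the other by giving up probability of her favorite alternative. But this currency is bounded, and it exists only at type profiles where the compromise is not chosen. So a budget that balances on average need not be balanced profile by profile.

This paper addresses the problem with the method that Valenzuela-Stookey (2025) developed for allocating tasks without transfers. Shadow prices on the feasibility constraints split the design problem into one "inner program" per agent, tied together by an "outer program". The inner program keeps the constraint that the good used as currency be non-negative, and handles it by ironing.

The first result, Theorem 1, holds for all distributions. It says that the second-best rules are exactly the incentive-compatible rules that maximize certain type-dependent scores and satisfy a complementary-slackness condition.

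The main result, Theorem 2, computes the scores. Suppose that the type distribution $G$, with density $g$, is log-concave and does not lean toward high types (Assumptions 1 and 2). Then there are constants $\theta,\lambda>0$ such that every second-best rule chooses the compromise precisely when

$$\min\{t_1,t_2\}>\theta\qquad\text{and}\qquad t_1+t_2+\lambda\left(\frac{G(t_1)}{g(t_1)}+\frac{G(t_2)}{g(t_2)}\right)>1 .$$

Unlike in bilateral trade, the distortion therefore runs in both directions. The hardest step is to show that the required payments can be made out of the probability that the compromise leaves unused. This step has no counterpart in the task-allocation model, where there is a continuum of agents.

Some restriction on $G$ is needed for the explicit formula. It fails for $G(t)=t^k$ with $k$ large (Proposition 3), and for such distributions I have the characterization but no closed form. I do determine the exact worst-case cost of private information over all distributions (Proposition 4).

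*Related literature*

The model, its interpretation as a public-goods problem with liquidity constraints, and the idea of cropping the efficient region are due to Börgers and Postl (2009). Kim (2017) shows that cardinal rules can outperform all ordinal ones. Gershkov, Moldovanu and Shi (2017) find optimal deterministic dominant-strategy rules under single crossing. Miralles (2012) allocates two objects without money, and Jackson and Sonnenschein (2007) approach efficiency by linking many decisions. Here there is a single decision, and all Bayesian incentive-compatible rules are allowed.

As for technique, the two-step decomposition originates in Baron et al. (2025), and ironing in Myerson (1981). Scores are the virtual utilities of Myerson (1984), whose existence for finite type spaces follows from linear programming duality. Pooling of the highest types is familiar from auctions with budgets (Laffont and Robert, 1996). Lemma 3 is a continuous version of the flow and orientation theorems of Gale (1957) and Hakimi (1965), in the spirit of Border (1991). Lang (2022) gives implementability conditions for two-person problems of this kind. The contribution here is to prove that the ironed solution satisfies such conditions.

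Section 1 sets up the model and Section 2 characterizes second-best rules. Section 3 gives the explicit solution. Section 4 considers distributions outside its scope, and Section 5 concludes. The longer proofs are in the Appendix.

## 1 Model

**Setup:** Two agents choose among $A$, $B$ and $C$. Agent 1's von Neumann–Morgenstern utilities are $(1,t_1,0)$ and agent 2's are $(0,t_2,1)$. Agent $i$ privately observes her *type* $t_i$. Types are independent draws from a distribution $G$ on $[0,1]$, whose density $g$ is continuous and positive on $(0,1)$. I also write $G(X)$ for the probability of a set $X$.

**Rules:** A *rule* is a measurable map $f=(f_A,f_B,f_C)$ from reported types to lotteries. Let $p_i(t)$, $q_i(t)$ and $r_i(t)$ be the probabilities that agent $i$ obtains her best, middle and worst alternative when she reports $t$ and the other agent is truthful. Call $(p_i,q_i)_{i=1,2}$ the *reduced form* of $f$. The rule is *incentive compatible* (IC) if

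$$p_i(t)+tq_i(t)\ \ge\ p_i(t')+tq_i(t')\qquad\text{for all } i,t,t'. \tag{1}$$

Let $\mathcal I$ be the set of pairs $(p,q)$ that satisfy (1) together with $p,q\ge0$ and $p+q\le1$. Functions that agree almost everywhere are identified. This is harmless: after a null set of reports by one agent, the rule can run any prescribed lottery without changing the other agent's interim probabilities.

**The designer's program:** By the revelation principle, the designer chooses an IC rule to maximize

$$W(f)=\sum_i\mathbb E[p_i(t_i)+t_iq_i(t_i)]=1+\mathbb E[(t_1+t_2-1)f_B].$$

A maximizer is *second best*, and the value is $W^*$. A coin flip between $A$ and $C$ yields $1$. The first best yields $W^{FB}=1+\mathbb E(t_1+t_2-1)^+$.

## 2 Solving the designer's program

### 2.1 Two-step approach

Charge type $t$ of agent $i$ a shadow price $\alpha_i(t)$ for probability of her favorite, and $\beta_i(t)$ for probability of the compromise. Call these $G$-integrable functions *scores*. The *inner program* is

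$$S(\alpha,\beta):=\sup_{(p,q)\in\mathcal I}\ \mathbb E\big[(1-\alpha(t))p(t)+(t-\beta(t))q(t)\big],$$

which evaluates the support function of $\mathcal I$. The *outer program* is to choose scores that minimize

$$D:=S(\alpha_1,\beta_1)+S(\alpha_2,\beta_2)+\mathbb E\max\{\alpha_1(t_1),\ \beta_1(t_1)+\beta_2(t_2),\ \alpha_2(t_2)\}. \tag{2}$$

For any scores and any IC rule,

$$W(f)=\sum_i\mathbb E[(1-\alpha_i)p_i+(t_i-\beta_i)q_i]+\mathbb E[\alpha_1f_A+(\beta_1+\beta_2)f_B+\alpha_2f_C]\ \le\ D. \tag{3}$$

**Proposition 1.** A second-best rule exists. The outer program has a solution, and its value is $W^*$.

*Proof.* See Appendix A.1. ∎

### 2.2 The inner program

For $s\in[0,1]$, let *offer $s$* be the choice between the compromise and a lottery that gives the agent her best alternative with probability $s$ and her worst otherwise.

**Lemma 1.** A pair $(p,q)$ belongs to $\mathcal I$ if and only if there is a measure $\nu$ on $[0,1]$, of mass at most one, such that almost everywhere

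$$p(t)=\int_{[t,1]}s\,d\nu(s),\qquad q(t)=\nu([0,t)). \tag{4}$$

*Proof.* The pair (4) describes optimal choice from an offer drawn according to $\nu$, with the worst alternative imposed with the remaining probability. So it lies in $\mathcal I$. Conversely, (1) makes $q$ non-decreasing, and the envelope theorem gives $dp=-t\,dq$ on $(0,1)$. Take $\nu=dq$ on $(0,1)$, with atoms $q(0+)$ at $0$ and $p(1-)$ at $1$. Its mass is $q(1-)+p(1-)\le1$. ∎

Call $\nu$ the *offer distribution*. It is determined by $q$, except for its atom at $1$. By (4), the inner objective equals $\int H\,d\nu$, where $H$ is the continuous function

$$H(s):=s\int_0^s(1-\alpha)\,dG+\int_s^1(t-\beta(t))\,dG(t). \tag{5}$$

Hence $S(\alpha,\beta)=\max\{0,\max_sH(s)\}$. Write $H_i$ and $S_i$ for these objects at agent $i$'s scores.

**Theorem 1.** An IC rule is second best if and only if there are scores such that

i. almost surely, the rule randomizes only among alternatives with the highest score, where $A$, $B$, $C$ score $\alpha_1(t_1)$, $\beta_1(t_1)+\beta_2(t_2)$, $\alpha_2(t_2)$; and

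ii. each agent's offer distribution is concentrated on $\{s:H_i(s)=S_i\}$, and has mass one if $S_i>0$.

Scores that satisfy these conditions for one IC rule satisfy them for every second-best rule.

*Proof.* Conditions i and ii say exactly that (3) holds with equality. The claims now follow from Proposition 1. ∎

#### 2.2.1 Ironing

To find the scores, conjecture that $A$ and $C$ are always tied, so that probability can be moved freely between them. Take $\alpha_i=1/(1-\lambda)$ and $\beta_i=\sigma/(1-\lambda)$, for some $\lambda\in(0,1)$ and some function $\sigma$. Define

$$h(t):=G(t)/g(t),\qquad v(t):=t+\lambda h(t).$$

Because $\int_s^1(t+h)\,dG=1-sG(s)$, equation (5) becomes

$$(1-\lambda)H(s)=\int_s^1(v-\sigma)\,dG-\lambda. \tag{6}$$

**Assumption 1.** $G$ is log-concave, that is, $h$ is non-decreasing.

Under this assumption $h(0+)=0$, since $1/h=(\log G)'$ is not integrable at $0$. So $v$ is continuous and strictly increasing on $[0,1)$, with $v(0)=0$.

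For (6) to vanish at every $s$, the score $\sigma$ would have to be $v$ less a point mass $\lambda$ at the top type. This mass is the shadow price of the constraint $p(1)\ge0$. We iron it by flattening $v$ above a *cap* $z$:

$$\sigma(t):=v(\min\{t,z\}),\qquad\text{where}\quad\int_z^1\big(v(t)-v(z)\big)\,dG(t)=\lambda .$$

The last equation is linear in $\lambda$. With $J:=\int_z^1(1-G(t))\,dt$, its solution is

$$\lambda=\frac{J}{z+J+(1-G(z))h(z)}\in(0,1). \tag{7}$$

By (6), $H=0$ on $[0,z]$ and $H<0$ on $(z,1]$. Thus $S=0$, and condition ii of Theorem 1 says only that no offer exceeds $z$.

## 3 The second-best rule

### 3.1 Notation and terminology

Maintain Assumption 1. Fix $z\in[\frac12,1)$ and let $\lambda$ be given by (7). Then $\lambda h(z)<J/(1-G(z))\le1-z$, so $\frac12<v(z)<1$. We use the following definitions.

- The *veto threshold* $\theta$ solves $v(\theta)=1-v(z)$, and the *central type* $t^\circ$ solves $v(t^\circ)=\frac12$. Thus $0<\theta<t^\circ<\frac12\le z$.
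- The *boundary* $\gamma$ is the decreasing involution of $[\theta,z]$ given by $v(t)+v(\gamma(t))=1$. For $t>z$, set $\gamma(t)=\theta$.
- The *compromise region* is

$$\mathcal B:=\{\sigma(t_1)+\sigma(t_2)>1\}=\{\min\{t_1,t_2\}>\theta,\ \ v(t_1)+v(t_2)>1\}, \tag{8}$$

and $\mathcal N$ is its complement.

A profile $(t,t')$ lies in $\mathcal B$ if and only if $t'>\theta$ and $t>\gamma(t')$. So let each agent face offer $\gamma(t')$ when the other's type is $t'>\theta$. No offer exceeds $z$, the resulting $q$ is the interim probability of $\mathcal B$, and the other two interim probabilities are

$$p(t)=\int_{\{t'>\theta,\ \gamma(t')\ge t\}}\gamma\,dG,\qquad r(t)=G(\theta)+\int_{\{t'>\theta,\ \gamma(t')\ge t\}}(1-\gamma)\,dG. \tag{9}$$

One agent's best alternative is the other's worst, so feasibility requires $\mathbb Ep=\mathbb Er$. This is the *balance equation*

$$\Delta(z):=\int_\theta^1\big(2\gamma(t)-1\big)\,G(\gamma(t))\,dG(t)-G(\theta)=0. \tag{10}$$

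**Lemma 2.** Equation (10) has a solution $z\in(\frac12,1)$.

*Proof.* By dominated convergence, $\Delta$ is continuous. At $z=\frac12$ we have $\gamma\le\frac12$, so $\Delta<0$. As $z\to1$, both $\lambda$ and $\theta$ tend to $0$. For fixed $t\in(0,1)$ we eventually have $0\le1-t-\gamma(t)\le\lambda(h(t)+h(1-t))$, so $\gamma(t)\to1-t$. Hence $\Delta$ tends to

$$\mathbb E[(1-2t_1)\mathbf 1\{t_1+t_2<1\}]=\mathbb E(1-t_1-t_2)^+>0.\qquad∎$$

### 3.2 The optimal compromise region

**Assumption 2.** The density is non-increasing on $[\frac12,1)$, and $g(t)\ge g(1-t)$ for $t\in(0,\frac12]$.

Every non-increasing density satisfies Assumptions 1 and 2. So does every log-concave density with $g(t)\ge g(1-t)$ on $(0,\frac12]$, and in particular every symmetric one. Together these cases cover all Beta$(a,b)$ distributions with $b\ge\max\{a,1\}$.

**Theorem 2.** Under Assumptions 1 and 2, equation (10) has exactly one solution $z\in(\frac12,1)$. Up to null sets, every second-best rule chooses $B$ with probability one on the corresponding region $\mathcal B$, never chooses $B$ outside it, and gives both agents the interim probabilities (9). Moreover,

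$$W^*=\frac{\mathbb E\max\{1,\ \sigma(t_1)+\sigma(t_2)\}}{1-\lambda}.$$

The balance equation only guarantees that the right amount of probability is available on average. We must also divide each profile in $\mathcal N$ between $A$ and $C$ so that every type receives what (9) promises. For a measurable set of types $X$, define

$$\Psi(X):=\int_Xp\,dG-\tfrac12\Pr\big(\mathcal N\cap(X\times X)\big). \tag{11}$$

When two types in $X$ fail to compromise, one of them gets her favorite. So $\Psi(X)\ge0$ is necessary. It is also sufficient.

**Lemma 3.** Suppose that (10) holds and $\Psi(X)\ge0$ for all $X$. Then some rule has $f_B=\mathbf 1_{\mathcal B}$ and $p_1=p_2=p$.

*Proof.* See Appendix A.2. ∎

The main step toward Theorem 2 is the following.

**Proposition 2.** Under Assumptions 1 and 2, at any solution $z\in(\frac12,1)$ of (10) we have $\Psi(X)\ge0$ for all $X$.

*Proof.* See Appendix A.3. ∎

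The idea is that types below $t^\circ$ never compromise with each other, so there is ample room to move probability among them. Types above $t^\circ$ can pay and be paid only when they meet sufficiently low types. Assumption 2 ensures that such low types are numerous enough.

*Proof of Theorem 2.* Take any solution $z$ from Lemma 2. Proposition 2 and Lemma 3 give a rule with $f_B=\mathbf 1_{\mathcal B}$ and interim probabilities (9). It is IC by Lemma 1. With the scores of Section 2.2.1 it satisfies both conditions of Theorem 1. It is therefore second best, and $W^*=D$, which is the stated formula.

Every second-best rule satisfies the two conditions with these same scores. The event $\sigma(t_1)+\sigma(t_2)=1$ is null, because the only atom of $\sigma(t)$ is at $v(z)>\frac12$. So condition i determines $f_B$, and hence $q_i$. Condition ii excludes an atom at offer $1$, which determines $p_i$. Finally, $z$ is the top of the support of the offer distribution, so it is unique. ∎

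The optimal rule has three notable features. Types below $\theta$ block the compromise even when the other agent values it almost as much as her favorite. Types above $z$ are pooled and never obtain their favorite. And since $t+\gamma(t)<1$ on $[\theta,z]$, the compromise is chosen inefficiently along the entire boundary between these extremes.

### 3.3 The uniform case

**Corollary 1.** Let types be uniform, and let $\tau\approx0.08956$ be the root in $(0,\frac12)$ of

$$2\tau^6-21\tau^4+16\tau^3+36\tau^2-48\tau+4=0.$$

Every second-best rule chooses the compromise, up to a null set, exactly when

$$\min\{t_1,t_2\}>\tau-\tfrac{\tau^2}{2}\approx0.08555\qquad\text{and}\qquad t_1+t_2>1-\tfrac{\tau^2}{2}\approx0.99599 .$$

*Proof.* Put $z=1-\tau$. Here $h(t)=t$, and (7) gives $1/(1+\lambda)=1-\tau^2/2$. So $\gamma(t)=1-\tau^2/2-t$ on $[\theta,z]$, and $\theta=\tau-\tau^2/2$. Then

$$\Delta=\tfrac23(z^3-\theta^3)-\tfrac12(z^2-\theta^2)+\tau\theta(2\theta-1)-\theta,$$

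and $24\Delta$ is the stated polynomial. ∎

The region is a triangle with two corners removed, the shape that Börgers and Postl proposed. The corollary shows that every other shape does worse, and that the long side lies strictly below the efficient line. Welfare is $W^*\approx1.166451$, against $W^{FB}=7/6$.

## 4 Other distributions

When high types predominate, the probability left over by the compromise can be in the wrong place.

**Proposition 3.** Let $G(t)=t^k$, which satisfies Assumption 1. For all large $k$, equation (10) has a solution for which no IC rule has $f_B=\mathbf 1_{\mathcal B}$. Moreover, no solution of the outer program has $\alpha_1$ and $\alpha_2$ equal to a common constant.

*Proof.* See Appendix A.4. ∎

So the compromise problem cannot in general be reduced to a single ex ante budget constraint. The cost of private information is nonetheless bounded.

**Proposition 4.** For every $G$,

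$$W^*-1\ \ge\ \tfrac12\,(W^{FB}-1).$$

No larger constant is valid for all $G$.

*Proof.* See Appendix A.5. ∎

## 5 Conclusion

Under Assumptions 1 and 2, the best way to compromise without money is to give the lowest types a veto and to lower the bar for everyone else. The veto comes from ironing the constraint that an agent cannot give up more probability than she holds. The lower bar reduces the payments needed to keep the other types truthful. Outside these assumptions Theorem 1 still describes all second-best rules, but the scores of $A$ and $C$ may have to depend on types. I do not have a closed form for them.

## Appendix

## A Omitted proofs

### A.1 Proof of Proposition 1

The rules form a weakly compact subset of $L^2$. The set $\mathcal I$ is convex. It is closed in $L^2$ by Helly's selection theorem, since its members are monotone, and so it is weakly closed. As $W$ and the reduced form are continuous and linear in $f$, a second-best rule exists.

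Let $\mathcal K\subset L^\infty(G)^4$ be the convex set of reduced forms of all rules, IC or not. Regard $W$ as a linear function of $x=(p_i,q_i)_{i=1,2}$, and define the concave function

$$V(y):=\sup\{W(x):x\in\mathcal I^2,\ x+y\in\mathcal K\},\qquad y\in L^\infty(G)^4 .$$

Then $V(0)=W^*$ and $V\le2$.

For small $\|y\|_\infty$, let $x$ be the constant vector for which all four components of $x+y$ have mean $\frac13$. Constant lotteries are IC, so $x\in\mathcal I^2$. Write $x+y=(p_i,q_i)_{i=1,2}$ and $r_i=1-p_i-q_i$. Then $x+y$ is the reduced form of the rule

$$f_A=p_1(t_1)+r_2(t_2)-\tfrac13,\qquad f_B=q_1(t_1)+q_2(t_2)-\tfrac13,\qquad f_C=r_1(t_1)+p_2(t_2)-\tfrac13 .$$

So $0\le V\le 2$ near $0$, and $V$ has a supergradient at $0$. That is, there is a continuous linear functional $\Lambda$ such that

$$W(x)+\Lambda(k-x)\le W^*\qquad\text{for all }x\in\mathcal I^2,\ k\in\mathcal K. \tag{12}$$

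By the theorem of Yosida and Hewitt (1952), $\Lambda=\Lambda_a+\Lambda_s$. Here $\Lambda_a$ is integration against integrable functions $(\alpha_i,\beta_i)_{i=1,2}$. For every $\eta>0$ there is a set $E$ with $G(E)<\eta$ such that $\Lambda_s(y)$ depends only on the restriction of $y$ to $E$.

Fix $x\in\mathcal I^2$ and a rule with reduced form $k$. Modify the rule as follows. If $t_1\in E$, run the lottery that $x$ assigns to type $t_1$ of agent 1. If $t_1\notin E$ and $t_2\in E$, run the lottery that $x$ assigns to type $t_2$ of agent 2.

The new reduced form $k^\eta$ is within $\eta$ of $x$ on $E$, and within $\eta$ of $k$ off $E$. As $\eta\to0$, therefore, $\Lambda_s(k^\eta-x)\to0$ and $\Lambda_a(k^\eta)\to\Lambda_a(k)$. So (12) holds with $\Lambda_a$ in place of $\Lambda$. Taking suprema over $x$ and $k$ gives $D\le W^*$ at these scores, and (3) gives the reverse inequality. ∎

### A.2 Proof of Lemma 3

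Consider the measurable functions $\phi\ge0$ on $[0,1]^2$ with $\phi(t,t')+\phi(t',t)=\mathbf 1_{\mathcal N}(t,t')$. Their marginals $t\mapsto\int\phi(t,t')\,dG(t')$ form a convex, weakly compact subset of $L^2(G)$. If $p$ is not in this set, separation gives $\alpha\in L^2(G)$ with

$$\int\alpha p\,dG-\tfrac12\,\mathbb E\big[\mathbf 1_{\mathcal N}\max\{\alpha(t_1),\alpha(t_2)\}\big]>0 .$$

By (10), $\int p\,dG=\frac12\Pr(\mathcal N)$. The two terms are thus means under measures of equal mass. Expressing them through distribution functions shows that their difference is $-\int_{\mathbb R}\Psi(\{\alpha\le y\})\,dy\le0$, a contradiction.

So some $\phi$ has marginal $p$. Set $f_A=\phi(t_1,t_2)$, $f_C=\phi(t_2,t_1)$ and $f_B=\mathbf 1_{\mathcal B}$. ∎

### A.3 Proof of Proposition 2

Call types in $[0,t^\circ]$ *low* and the others *high*. Write

$$c=G(\theta),\qquad \ell=G(t^\circ),\qquad w=1-G(z),\qquad \tau=1-z,\qquad \delta=t^\circ-\theta,$$

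$$\mu=\frac\lambda w,\qquad \varepsilon=\lambda h(z),\qquad \kappa=\frac\varepsilon\tau,\qquad P=\int_\theta^{t^\circ}\gamma\,dG,\qquad R=\int_\theta^{t^\circ}(1-\gamma)\,dG .$$

Then $\ell=c+P+R$. By the definition of $\gamma$,

$$1-t-\gamma(t)=\lambda h(t)+\lambda h(\gamma(t))\ge0\qquad\text{on }[\theta,z]. \tag{13}$$

By (9), a high type $t$ has

$$p(t)=\int_\theta^{\gamma(t)}\gamma\,dG,\qquad r(t)=c+\int_\theta^{\gamma(t)}(1-\gamma)\,dG, \tag{14}$$

and a low type $u$ has

$$p(u)=P+\int_{t^\circ}^1\gamma\,\mathbf 1\{u\le\gamma\}\,dG,\qquad r(u)=c+R+\int_{t^\circ}^1(1-\gamma)\,\mathbf 1\{u\le\gamma\}\,dG. \tag{15}$$

We first bound the distortion caused by $\lambda$.

**Lemma 4.**

i. $1-G(\gamma(t))\le G(t)+\lambda$ on $[\theta,z]$. In particular, $w\le c+\lambda$.

ii. $\kappa\le\frac14$ and $\lambda(1+\kappa)\le c(1-\kappa)$.

iii. $\lambda(1+\delta)\le\theta(c+\lambda)$.

*Proof.* Since $g=G/h$ and $h$ is non-decreasing,

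$$G(s')-G(s)\le G(s')\,\frac{s'-s}{h(s)}\qquad\text{for }0<s<s'\le1. \tag{16}$$

*Part i.* Taking $s=t$ and $s'=v(t)$ in (16) gives $G(t)\ge(1-\lambda)G(v(t))$ on $[\theta,z]$. Assumption 2 implies $G(y)+G(1-y)\ge1$ for all $y$. Since $v(\gamma(t))=1-v(t)$, it follows that $G(t)+G(\gamma(t))\ge1-\lambda$. Setting $t=\theta$ gives $w\le c+\lambda$.

*Part ii.* By Assumption 2, $1-G$ is convex on $[z,1]$, so $J\le w\tau/2$. Equation (7) says that $\mu(z+J)+\varepsilon=J/w$. Hence

$$\mu z+\varepsilon\le\tau/2. \tag{17}$$

As $z\ge\tau$, this gives $\mu+\kappa\le\frac12$. Taking $s=z$ and $s'=1$ in (16) gives $wh(z)\le\tau$, that is, $\kappa\le\mu$. So $\kappa\le\frac14$. Also $\lambda=\mu w\le(\frac12-\kappa)(c+\lambda)$. This rearranges to $\lambda(1+2\kappa)\le c(1-2\kappa)$, which implies the claim.

*Part iii.* The integrand in (10) is at most $1$, and it is negative for $t>t^\circ$. Thus $c\le\ell-c$. Since

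$$h(\theta)(\ell-c)\le\int_\theta^{t^\circ}h\,dG=\int_\theta^{t^\circ}G(t)\,dt\le\delta\ell,$$

we get $h(\theta)\le2\delta$. Moreover $w\le1-G(\frac12)\le\frac12$, so $\lambda h(\theta)\le\mu\delta$.

Next, $\delta\le v(t^\circ)-v(\theta)=z+\varepsilon-\frac12$. Using $\mu\le\frac12$ and then (17),

$$\mu(1+\delta)+\lambda h(\theta)\le\mu(1+2\delta)\le2\mu(z+\varepsilon)\le2\mu z+\varepsilon\le\tau-\varepsilon .$$

But $\tau-\varepsilon=1-v(z)=\theta+\lambda h(\theta)$. So $\mu(1+\delta)\le\theta$. Multiply by $w$ and use part i. ∎

The next lemma bounds the interim probabilities of high types from below.

**Lemma 5.** Let $\xi(t)=\int_t^1(1-\gamma)\,dG$ and $\zeta(t)=\int_t^z\gamma\,dG$. Then

$$p(t)\ge(\xi(t)-c-\kappa R)^+\ \text{ on }(t^\circ,1],\qquad r(t)\ge c+(\zeta(t)-\lambda)^+\ \text{ on }(t^\circ,z].$$

*Proof.* Clearly $p\ge0$ and $r\ge c$. On $[z,1]$ we have $p=0$ and $\xi$ is decreasing. So it suffices to treat $t\in(t^\circ,z]$. Let $u=\gamma(t)$.

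For $s\ge t$, write $1-\gamma(s)=(1-u)+\int_\theta^u\mathbf 1\{\gamma(s)\le y\}\,dy$. Integrate over $s$, apply Lemma 4.i, and integrate by parts:

$$\begin{aligned}\xi(t)&=(1-u)\big(1-G(\gamma(u))\big)+\int_\theta^u\big(1-G(\gamma(y))\big)\,dy\\&\le(1-u)(G(u)+\lambda)+\int_\theta^u(G(y)+\lambda)\,dy\\&=(1-\theta)(c+\lambda)+\int_\theta^u(1-y)\,dG(y).\end{aligned}$$

By (13), $1-y=\gamma(y)+\lambda h(y)+\lambda h(\gamma(y))$. The first term integrates to $p(t)$, by (14). The second integrates to $\lambda\int_\theta^uG(y)\,dy\le\lambda\delta$. The third is at most $\varepsilon=\kappa\tau\le\kappa(1-\gamma(y))$, so it integrates to at most $\kappa R$. By Lemma 4.iii, $(1-\theta)(c+\lambda)+\lambda\delta\le c$. Hence $\xi(t)\le p(t)+c+\kappa R$.

For the second bound, (13) gives $t\le1-u$ and $z\le1-\theta$. It also gives $\gamma(s)\le\min\{u,1-s\}$ on $[t,z]$. Therefore

$$\zeta(t)\le u\big(G(1-u)-G(t)\big)+\int_{1-u}^{1-\theta}(1-s)\,dG(s).$$

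By (13), $1-u-t\le2\lambda h(t)$. So by (16) the first term is at most $2\lambda u\le\lambda$. By Assumption 2, (13) and (14), the second term equals

$$\int_\theta^uy\,g(1-y)\,dy\le\int_\theta^uy\,dG(y)\le\int_\theta^u(1-\gamma)\,dG=r(t)-c.\qquad∎$$

*Proof of Proposition 2.* Fix $X$ and let $Y$ be its complement. The sum $p(t)+r(t)$ is the conditional probability of $\mathcal N$ given $t$, and $\mathbb Ep=\frac12\Pr(\mathcal N)$. It follows that

$$\Psi(X)=\int_Yr\,dG-\tfrac12\Pr\big(\mathcal N\cap(Y\times Y)\big). \tag{18}$$

Every pair of low types is in $\mathcal N$, and no pair of high types is. A low type $u$ and a high type $t$ form a pair in $\mathcal N$ if and only if $u\le\gamma(t)$.

Let $a$ and $b=\ell-a$ be the masses of low types in $X$ and in $Y$. Put $K=(1+\kappa)R$ and $b^*=2c+K$.

*Case 1: $b\ge b^*$.* Equivalently, $a\le P-c-\kappa R$. For high $t$, let $x(t)=G(X\cap[0,\gamma(t)])\le a$. By (11) and (15),

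$$\Psi(X)=aP-\frac{a^2}2+\int_{t^\circ}^1\big[\gamma x+\mathbf 1_X\,(p-x)\big]\,dG .$$

The integrand is at least $-((1-\gamma)x-p)^+\ge-(1-\gamma)(a-p)^+$. By Lemma 5 and the substitution $d\xi=-(1-\gamma)\,dG$,

$$\int_{t^\circ}^1(1-\gamma)(a-p)^+\,dG\le\int_0^\infty\big(a-(\xi-c-\kappa R)^+\big)^+\,d\xi=a(c+\kappa R)+\frac{a^2}2 .$$

So $\Psi(X)\ge a(P-c-\kappa R-a)\ge0$.

*Case 2: $b<b^*$.* For high $t$, let $y(t)=G(Y\cap[0,\gamma(t)])\le b$. By (18) and (15),

$$\Psi(X)=b(c+R)-\frac{b^2}2+\int_{t^\circ}^1\big[(1-\gamma)y+\mathbf 1_Y\,(r-y)\big]\,dG .$$

The integrand is at least $-(\gamma y-r)^+$. For $t>z$ this bound is zero, because $y\le c=r$. For $t\le z$ it is at least $-\gamma\,(b-2r)^+$, because $\gamma\le\frac12$. Hence

$$\Psi(X)\ge F(b):=b(c+R)-\frac{b^2}2-\int_{t^\circ}^z\gamma\,(b-2r)^+\,dG .$$

The function $F$ is concave on $[0,\infty)$ and $F(0)=0$. So it suffices to show that $F(b^*)\ge0$. By Lemma 5 and the substitution $d\zeta=-\gamma\,dG$,

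$$\int_{t^\circ}^z\gamma\,(b^*-2r)^+\,dG\le\int_0^\infty\big(K-2(\zeta-\lambda)^+\big)^+\,d\zeta=\lambda K+\frac{K^2}4 .$$

Since $c+R-b^*/2=(1-\kappa)R/2$, we obtain

$$F(b^*)\ge\frac{(2c+K)(1-\kappa)R}{2}-\lambda K-\frac{K^2}4=R\big[c(1-\kappa)-\lambda(1+\kappa)\big]+\frac{KR\,(1-3\kappa)}4 .$$

Both terms are non-negative by Lemma 4.ii. ∎

### A.4 Proof of Proposition 3

Here $h(t)=t/k$. With $s=(1+\lambda/k)^{-1}$, we have $\gamma(t)=s-t$ on $[\theta,z]$ and $\theta=s-z$.

First take $z=\frac45$ and let $k\to\infty$. By (7), $\lambda\to\frac15$. Also $G(\theta)\le5^{-k}$. The integral in (10) is $\mathbb E[(2\gamma(t_1)-1)\mathbf 1\{t_1>\theta,\ t_2\le\gamma(t_1)\}]$. Compare it with

$$I:=\mathbb E\big[(2s-2t_1-1)\mathbf 1\{t_1+t_2\le s\}\big].$$

The two integrands are bounded by $1$ in absolute value, and they agree when both types exceed $\theta$. So $\Delta(\frac45)\ge I-5\cdot5^{-k}$.

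On $[0,1]$ the distribution function of $t_1+t_2$ is proportional to $y^{2k}$, so $\mathbb E[t_1+t_2\mid t_1+t_2\le s]=2ks/(2k+1)$. Moreover $\Pr(t_1+t_2\le s)\ge(s/2)^{2k}\ge e^{-2}4^{-k}$. Therefore

$$I=\Pr(t_1+t_2\le s)\left(s\,\frac{2k+2}{2k+1}-1\right)\ge e^{-2}\,4^{-k}\,\frac{3/10+o(1)}{k}.$$

Thus $\Delta(\frac45)>0$ for large $k$, and (10) has a solution $z\in(\frac12,\frac45)$.

Fix this solution. Write $c=G(\theta)$ and $w=1-z^k$, so that $w>\frac23$ for large $k$. Suppose that an IC rule has $f_B=\mathbf 1_{\mathcal B}$. By Lemma 1, each $p_i$ equals $p$ plus a non-negative constant. By (10), both constants are zero. So $\Psi\ge0$ is necessary. But $p(0)\le\theta w+1-w<w$, and for $X=[0,\theta]\cup(z,1]$ this gives

$$\Psi(X)=c\,p(0)-\tfrac12c^2-cw<0,$$

a contradiction.

For the second claim, let $\hat W=2\,\mathbb E[p+tq]$, where $(p,q)$ is the candidate of Section 3.1. When $\alpha_1=\alpha_2$ is constant, the computation (3) uses the probabilities of $A$ and $C$ only through $\mathbb Ep_1+\mathbb Ep_2=1-\mathbb Ef_B$. By (10) it therefore applies to the candidate. It gives $\hat W\le D$ for all such scores, with equality at the ironed scores.

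Hence $W^*\le\hat W$. If these were equal, a second-best rule would satisfy condition i of Theorem 1 at the ironed scores, and so would have $f_B=\mathbf 1_{\mathcal B}$. We have just excluded this. So $W^*<\hat W\le D$ whenever $\alpha_1=\alpha_2$ is constant. ∎

### A.5 Proof of Proposition 4

For the bound, run the expected-externality mechanism of d'Aspremont and Gérard-Varet (1979) at half scale. Let $\rho(t)=\frac12\int_{1-t}^1(t'-\frac12)\,dG(t')$, and set

$$f_B=\tfrac12\mathbf 1\{t_1+t_2>1\},\qquad f_A=\tfrac{1-f_B}2+\rho(t_1)-\rho(t_2),\qquad f_C=1-f_A-f_B .$$

This is a lottery, because $|\rho(t_1)-\rho(t_2)|\le\frac14\le(1-f_B)/2$. Type $t$ who reports $\hat t$ obtains a constant plus $\frac12\int_{1-\hat t}^1(t+t'-1)\,dG(t')$, which is largest at $\hat t=t$. So the rule is IC, and its welfare is $1+\frac12(W^{FB}-1)$.

For sharpness, fix $\epsilon\in(0,\frac14)$ and let $\eta\to0$. Let $L$, $M$ and $T$ be the sets of types within $\eta^2$ of $\epsilon$, $1-2\epsilon$ and $1$. Choose a positive continuous density that gives them masses $1-\eta-\eta^{3/2}$, $\eta$ and $\eta^{3/2}$, each up to an error of $\eta^2$. The profiles with one type in $L$ and one in $T$ give

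$$W^{FB}-1\ge2\epsilon\eta^{3/2}-O(\eta^2).$$

Take any IC rule, and let $q_i^M\le q_i^T$ be the averages of $q_i$ over $M$ and $T$. A compromise between two types in $L$ lowers welfare. Up to $O(\eta^2)$, it changes welfare by $-\epsilon$ between $L$ and $M$, and by $\epsilon$ between $L$ and $T$. All other profiles together have probability $O(\eta^2)$. Hence

$$W(f)-1\le\epsilon\sum_i\big(\eta^{3/2}q_i^T-\eta\,q_i^M\big)+O(\eta^2)\le\epsilon\eta^{3/2}\sum_i\big(q_i^T-q_i^M\big)+O(\eta^2).$$

For $t\in M$ and $t'\in T$, (1) gives $p_i(t)\ge(1-3\epsilon)(q_i(t')-q_i(t))$. Since $p_i$ is non-increasing, $\mathbb Ep_i\ge G(L)(1-3\epsilon)(q_i^T-q_i^M)$. As $\mathbb Ep_1+\mathbb Ep_2\le1$,

$$\limsup_{\eta\to0}\frac{W^*-1}{W^{FB}-1}\le\frac1{2(1-3\epsilon)} .$$

Now let $\epsilon\to0$. ∎
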